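\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title{The Existence of Optimin and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail (2025) proved that every finite game has an optimin point. I strengthen this theorem to an exact characterization. With three or more players, the sets of optimin performances are precisely the Pareto frontiers of nonempty compact semialgebraic sets, and the affine images of sets of optimin points are precisely the nonempty bounded semialgebraic sets. The characterization of performances fails with two players. I also extend existence to a class of discontinuous games with an arbitrary set of players, and show that upper semi-continuity of payoffs alone is not enough. Finally, an optimin can be computed in polynomial time in generic two-person games, but the problem is NP-hard in general.
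\end{abstract}

\section{Introduction}

A player who agrees to a strategy profile may worry that the others will leave it whenever they gain by doing so. Ismail (2025) calls her worst payoff under such deviations her \emph{performance}, and calls a profile an \emph{optimin point} if its vector of performances is Pareto undominated. His main theorem is that every finite game has an optimin point in mixed strategies. He observes that the proof covers finitely many players with compact strategy sets and continuous payoffs. To my knowledge, this is the most general existence result for the concept. It leaves open whether continuity is needed, whether anything more than nonemptiness holds in every finite game, and whether an optimin can be found efficiently. I take up these three questions.

First, existence survives both discontinuities and infinitely many players. If strategy sets are compact and payoffs are upper semi-continuous and locally secure, then every profile is matched or improved upon, for all players at once, by an optimin (Theorem~\ref{thm:existence}). Neither condition on payoffs can be dropped. In particular, a single upward jump in each player's payoff function can destroy existence, even in mixed strategies (Proposition~\ref{prop:none}).

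Second, for finite games I turn the existence theorem into an equivalence. This is the main result (Theorem~\ref{thm:char}). The optimin points of a finite game, recorded together with their performances, form the set of maximal points of a nonempty compact semialgebraic set. Conversely, for each $n\geq3$, every such set arises from an $n$-person game. Three players are necessary: two-person frontiers obey a H\"older bound at their endpoints, with an exponent that does not depend on the game (Theorem~\ref{thm:two}).

Third, existence is constructive for almost all two-person games, where linear programming finds an optimin. This cannot be extended to all two-person games unless $\mathrm{P}=\mathrm{NP}$, even if the game is symmetric and only a rough estimate of the performances is required (Theorem~\ref{thm:compute}). This answers a question about computation that Ismail (2025) raises in his introduction.

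\section{The optimin criterion}

In this section, I recall Ismail's definitions, introduce the security condition, and illustrate the device used in the constructions.

\subsection{Setup}

A game is $\Gamma=(S_i,u_i)_{i\in N}$, where $N$ is a nonempty set, each $S_i$ is a nonempty topological space, $S=\prod_i S_i$ has the product topology, and $u_i:S\to\R$. A \emph{finite game} has finitely many players and actions and is always taken in mixed extension. For vectors, $t'\geq t$ is meant coordinatewise, and $t'$ \emph{dominates} $t$ if $t'\geq t$ and $t'\neq t$.

\begin{defn}[Ismail, 2025]
For $p\in S$, let
\[
B_j(p)=\{q_j\in S_j\mid u_j(q_j,p_{-j})>u_j(p)\}\cup\{p_j\},\qquad B_{-i}(p)=\prod_{j\neq i}B_j(p).
\]
The \emph{performance} of player $i$ at $p$ is
\[
\pi_i(p)=\inf_{q_{-i}\in B_{-i}(p)}u_i(p_i,q_{-i})\in[-\infty,\infty).
\]
A profile $p$ is an \emph{optimin point} if there is no $p'\in S$ such that $\pi(p')$ dominates $\pi(p)$.
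\end{defn}

I use three immediate facts throughout. First, $\pi(p)\leq u(p)$, with equality at a Nash equilibrium. Second, $\pi_i(p)\leq u_i(q_j,p_{-j})$ whenever $j\neq i$ and $q_j\in B_j(p)$. Third, $B_j(p)$ contains a best response to $p_{-j}$ whenever one exists, and it contains all of them if $p_j$ is not a best response.

\begin{defn}[Local security]
The payoff $u_j$ is \emph{locally secure} if, for every nonempty open $U\subseteq S_j$, the function $p_{-j}\mapsto\sup_{q_j\in U}u_j(q_j,p_{-j})$ is lower semi-continuous.
\end{defn}

This condition is modeled on the payoff security conditions of Reny (1995, 1999) and Carmona (2009). It holds if $u_j$ is lower semi-continuous in $p_{-j}$. It also holds if, at every profile, an arbitrarily small change of strategy protects almost all of player $j$'s payoff against sufficiently small changes by the others.

A set is \emph{semialgebraic} if it is a finite union of sets, each defined by finitely many polynomial equations and strict inequalities.

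\begin{defn}[Maximal points]
For $C\subseteq\R^n\times\R^d$, let $\Max C$ be the set of $(t,z)\in C$ for which there is no $(t',z')\in C$ with $t'$ dominating $t$. When $d=0$, this is the Pareto frontier of $C$.
\end{defn}

\subsubsection*{Illustrative example}

Consider the following game.
\[
\begin{array}{r|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{\text{Pass}}&\multicolumn{1}{c}{\text{Check}}\\ \cline{2-3}
\text{Top}&1,0&-4,1\\ \cline{2-3}
\text{Bottom}&0,0&-4,-1\\ \cline{2-3}
\end{array}
\]
Suppose that player 1 plays Top with probability $x$ and player 2 passes. If $x\leq1/2$, checking is not profitable, and player 1's performance is $x$. If $x>1/2$, however slightly, checking is profitable and her performance falls to $-4$. Thus one action of her opponent imposes an exact constraint on her mixed strategy. The constructions below impose many such constraints at once. They must also ensure that the player who checks cannot reach an undominated performance by exploiting a violation.

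\section{Results}

I present the general existence theorem, then its converse for finite games, and finally two results on two-person games.

\subsection{The existence of optimin}

The proof of the first theorem uses Lemma~\ref{lem:usc}, which is proved in the Appendix.

\begin{thm}[Existence]\label{thm:existence}
Let $N$ be any nonempty set of players. Suppose that each $S_i$ is compact and that each $u_i$ is upper semi-continuous and locally secure. Then, for every $p\in S$, there is an optimin point $\bar p$ with $\pi(\bar p)\geq\pi(p)$. In particular, an optimin exists, and for every Nash equilibrium $q^*$ there is an optimin $\bar p$ with $\pi(\bar p)\geq u(q^*)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:usc}, the set $W(q)=\{q'\in S\mid\pi(q')\geq\pi(q)\}$ is closed for every $q$, and it contains $q$. Consider a nonempty chain in the partially ordered set $\pi(W(p))$. The corresponding sets $W(q)$ are nested. Since $S$ is compact, they have a common point, which lies in $W(p)$ and whose performance is an upper bound for the chain. By Zorn's lemma, $\pi(W(p))$ has a maximal element $\pi(\bar p)$. A profile whose performance dominates $\pi(\bar p)$ would belong to $W(p)$, so there is none. For the last assertion, take $p=q^*$.
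\end{proof}

Continuous payoffs satisfy both conditions. Hence Theorem~\ref{thm:existence} contains Ismail's existence theorem, its extension to compact continuous games, and his super-Nash guarantee. One might hope that upper semi-continuity suffices, as it does for a single decision maker. It does not.

\begin{prop}\label{prop:none}
There is a symmetric two-person game with compact action sets and bounded upper semi-continuous payoffs that has Nash equilibria but no optimin, whether strategies are pure or mixed. Existence can also fail in a compact game whose payoffs are locally secure but not upper semi-continuous.
\end{prop}

\begin{proof}
Each player chooses a number in $[0,1]$ or an isolated action $T$. Write $u(a,b)$ for the payoff from playing $a$ against $b$. For numbers $a$ and $b$, set
\[
u(a,b)=\min\{a,b\},\quad
u(T,b)=\begin{cases}b&\text{if }b<1,\\2&\text{if }b=1,\end{cases}\quad
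u(a,T)=-2,\quad u(T,T)=-1.
\]
This function is upper semi-continuous, and it is continuous except at $(T,1)$. The action $T$ is always at least as good as any number, and it is better by at least $1$ against $1$ and against $T$.

If $p_i$ gives positive probability to $\{1,T\}$, then $T$ is the opponent's only best response, so $\pi_i(p)\leq-1$. Otherwise $p_i$ is concentrated on $[0,1)$, and $\pi_i(p)$ is at most the mean of $p_i$, which is less than $1$. Thus both performances are below $1$ at every profile. For each $z<1$, however, $(z,z)$ is a Nash equilibrium with performance $(z,z)$. Hence every performance vector is dominated.

For the second statement, let both players choose from $[0,1]$. Both receive $a_1$ if $a_1<1$, and $0$ if $a_1=1$. This payoff is lower semi-continuous and hence locally secure. Profitable deviations help both players, so $\pi=u$, and the common payoff has no maximum.
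\end{proof}

\subsection{The converse for finite games}

To describe strategies and performances together, I record a profile $p$ by the pair $(\pi(p),L(p))$, where $L:S\to\R^d$ is affine. Taking $d=0$ records performances only, and taking $L$ to be the inclusion map records the whole profile.

\begin{thm}[Characterization]\label{thm:char}
Let $n\geq3$, $d\geq0$, and $E\subseteq\R^n\times\R^d$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a finite $n$-person game, with set of optimin points $\mathcal O$, and an affine map $L:S\to\R^d$ such that $E=\{(\pi(p),L(p))\mid p\in\mathcal O\}$.
\item[(ii)] $E=\Max C$ for a nonempty compact semialgebraic set $C\subseteq\R^n\times\R^d$.
\end{enumerate}
That (i) implies (ii) holds for every $n\geq1$. Given (ii), the game can be chosen so that $p\mapsto(\pi(p),L(p))$ is a homeomorphism from $\mathcal O$ onto $E$. Its payoffs can be chosen rational if $C$ is defined by weak polynomial inequalities with rational coefficients.
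\end{thm}

\begin{proof}
Assume (i). The function $\pi$ is bounded, and it is semialgebraic by the Tarski--Seidenberg theorem. Hence the closure $C$ of $\{(\pi(p),L(p))\mid p\in S\}$ is nonempty, compact, and semialgebraic. By the compactness of $S$ and Lemma~\ref{lem:usc}, for each $(t,z)\in C$ there is a profile $p$ with $L(p)=z$ and $\pi(p)\geq t$. If $(t,z)\in\Max C$, this forces $\pi(p)=t$, and $p$ is an optimin. Conversely, let $q$ be an optimin. If some $(t,z)\in C$ had $t$ dominating $\pi(q)$, then so would the performance of the corresponding profile $p$, which is impossible. Thus $E=\Max C$.

Now assume (ii). The idea is to let three players each announce a point of $C$ through a mixed strategy, and to let each of them check the other two. Any error is then detected twice, so that nobody escapes punishment.

Step 1: the game. Let $\Delta_m$ be the probability simplex in $\R^m$, with vertices $e_1,\dots,e_m$. Lemma~\ref{lem:encode} in the Appendix provides $m$, a set $V\subseteq\Delta_m$, a linear map $\ell:\R^m\to\R^{n+d}$ that takes $V$ homeomorphically onto $C$, and a finite set $G$ of bilinear forms such that, for $x,x'\in\Delta_m$,
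\begin{equation}\label{eq:checks}
g(x,x')\leq0\text{ for all }g\in G\quad\Longleftrightarrow\quad x=x'\in V.
\end{equation}
Choose a positive integer $R$ that bounds all the numbers $|\ell_i(e_a)|$ and $|g(e_a,e_b)|$.

Players 1, 2, and 3 are \emph{active}, and their indices are read modulo 3. An action of an active player $i$ consists of a number $a_i\in\{1,\dots,m\}$ together with either Pass or a \emph{check} $g_i\in G$. If she passes, put $g_i=0$. Every other player has one action. Let $k_i$ be the number of active players other than $i$ who choose a check. The payoffs are
\[
u_i=\begin{cases}
\ell_i(e_{a_{i+1}})+g_i(e_{a_{i+1}},e_{a_{i+2}})-4Rk_i&\text{if }i\leq3,\\
\ell_i(e_{a_1})-4Rk_i&\text{if }i>3.
\end{cases}
\]
They are rational whenever $\ell$ and $G$ are. At a mixed profile $p$, let $x^i\in\Delta_m$ be the distribution of $a_i$, and let $\tau_i$ be the probability that $i$ checks. Since players randomize independently, the check $g$ adds $g(x^{i+1},x^{i+2})$ to player $i$'s expected payoff, relative to passing. Her own number does not affect her payoff.

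Step 2: the candidates. For $x\in V$, let $p^x$ be the profile in which every active player passes and draws her number from $x$. By \eqref{eq:checks}, $p^x$ is a Nash equilibrium. Therefore
\[
\pi_i(p^x)=\ell_i(x)\geq-R\quad\text{for every }i\in N.
\]

Step 3: every other profile $p$ is dominated in performance by a candidate. Suppose first that $x^1=x^2=x^3=x\in V$. Then $\tau_j>0$ for some $j$, since $p\neq p^x$. No check has positive value, so for every $i$,
\[
\pi_i(p)\leq u_i(p)\leq\ell_i(x)-4R\sum_{j\leq3,\ j\neq i}\tau_j.
\]
Hence $\pi(p^x)$ dominates $\pi(p)$.

Suppose instead that $x^1,x^2,x^3$ are not all equal to one point of $V$. Call an active player $j$ \emph{satisfied} if $x^{j+1}=x^{j+2}\in V$. If two players were satisfied, all three distributions would coincide and lie in $V$. So at least two are unsatisfied, and every player $i\in N$ has an unsatisfied opponent $j$. By \eqref{eq:checks}, some check has positive value for $j$, so every best response of $j$ checks with probability one. Since $B_j(p)$ contains a best response,
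\[
\pi_i(p)\leq2R-4R<-R\quad\text{for every }i\in N.
\]
Thus every candidate dominates $p$ in performance.

Step 4: the optimin points. By Step 3, every optimin is a candidate, and a candidate that is dominated by some profile is also dominated by a candidate. Hence $\mathcal O=\{p^x\mid x\in V,\ \ell(x)\in\Max C\}$. Define $L(p)=(\ell_{n+1}(x^1),\dots,\ell_{n+d}(x^1))$. Then $(\pi(p^x),L(p^x))=\ell(x)$. Since $x\mapsto p^x$ is an affine embedding and $\ell$ is a homeomorphism on $V$, the remaining assertions follow.
\end{proof}

Because a nonempty compact set has a maximal point, condition (ii) includes the existence theorem for finite games. The next result spells out what else the equivalence says.

\begin{cor}\label{cor:char}
Fix $n\geq3$ and consider finite $n$-person games.
\begin{enumerate}
\item[(a)] The sets of optimin performance vectors are exactly the Pareto frontiers of nonempty compact semialgebraic subsets of $\R^n$.
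\item[(b)] The affine images of sets of optimin points are exactly the nonempty bounded semialgebraic sets. Every nonempty compact semialgebraic set is homeomorphic to the set of optimin points of some game.
\item[(c)] For every real algebraic number $\xi$, some game with rational payoffs has a unique optimin, whose performance is $(\xi,\dots,\xi)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is the case $d=0$. For (c), take $C=\{(\xi,\dots,\xi)\}$, described by the minimal polynomial of $\xi$ and a closed rational interval that isolates this root.

For (b), the projection of $\Max C$ to $\R^d$ is always nonempty, bounded, and semialgebraic. Conversely, let $Z\subseteq\R^d$ be such a set, contained in a closed box $Q$. Write
\[
Z=\bigcup_a\{z\mid f_a(z)=0\text{ and }h_{ab}(z)>0\text{ for all }b\}
\]
with finitely many polynomials, put $h_a=\prod_bh_{ab}$, and choose $z_0\in Z$. Let $C$ consist of the point $((0,0,1,0,\dots,0),z_0)$ and all the points
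\[
\big((h_a(z),-h_a(z),0,\dots,0),\,z\big)
\]
with $z\in Q$, $f_a(z)=0$, and $h_{ab}(z)\geq0$ for all $b$. This set is compact and semialgebraic. The first point is maximal. A point of the second kind can be dominated only by the first point, and this happens exactly when $h_a(z)=0$. Hence $\Max C$ projects onto $Z$. If $Z$ is compact, take $C=\{0\}\times Z$ instead to obtain a homeomorphism.
\end{proof}

In particular, the set of optimin points need not be closed, unlike the set of Nash equilibria.

\subsection{Two-person games}

Consider a finite two-person game. Write $x$ and $y$ for the mixed strategies of players 1 and 2, and $i$ and $j$ for their pure strategies. Let
\[
v=\max\{u_1(x,j)\mid j\text{ is a best response to }x\}.
\]
A pair $(x,j)$ attaining this maximum is a \emph{strong Stackelberg equilibrium} with leader 1. Its performance for player 1 is $v$. Since $B_2(x,y)$ always contains a best response, no profile does better. Thus
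\begin{equation}\label{eq:stackelberg}
\max_{p\in S}\pi_1(p)=v.
\end{equation}

For $s\geq0$, let $F(s)=\max\{\pi_2(p)\mid\pi_1(p)\geq v-s\}$, which exists by Lemma~\ref{lem:usc}. The next theorem limits how much player 2 can gain from a small concession by player 1.

\begin{thm}[Three players are necessary]\label{thm:two}
For every finite two-person game there is a constant $c$ such that
\[
F(s)\leq F(0)+c\,s^{1/9}\quad\text{for all }s\geq0.
\]
Consequently, $\{(-z^{10},z)\mid0\leq z\leq1\}$ is not the set of optimin performance vectors of any finite two-person game, and Theorem~\ref{thm:char} is false for $n=2$.
\end{thm}

\begin{proof}
The plan is to show that a profile with $\pi_1\geq v-s$ nearly solves one of finitely many linear systems that guarantee $\pi_1\geq v$, and then to move to an exact solution at a small cost to player 2.

Positive affine transformations of the payoffs change only the constant, so assume that all payoffs lie in $[0,1]$. Since $F$ is bounded, it suffices to treat small $s>0$. Put $\theta=s^{1/9}$ and fix $(x,y)$ with $\pi_1(x,y)\geq v-\theta^9$. Constants in $O(\cdot)$ depend only on the game.

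Step 1: two preliminary facts. For $\lambda\geq0$, define
\[
D_1(x,y,\lambda)=\min_j\big\{u_1(x,j)-\lambda[u_2(x,j)-u_2(x,y)]\big\},
\]
and define $D_2$ symmetrically. Every $y'\in B_2(x,y)$ satisfies $u_2(x,y')\geq u_2(x,y)$, so $\pi_1\geq D_1$ at every profile and for every $\lambda\geq0$. If $y$ is not a best response, the closure of $B_2(x,y)$ is the whole polytope defined by this inequality. Linear programming duality then gives a \emph{multiplier} $\lambda\geq0$ with $\pi_1(x,y)=D_1(x,y,\lambda)$. The same statements hold for $\pi_2$ and $D_2$.

Next, let $r_j(x)=\max_ku_2(x,k)-u_2(x,j)$. There is a constant $\kappa\geq0$ such that, for all $x$ and $j$,
\begin{equation}\label{eq:slack}
\sigma_j(x):=v+\kappa r_j(x)-u_1(x,j)\geq0.
\end{equation}
Indeed, if $j$ is a best response somewhere, Hoffman's theorem (see the Appendix) gives $x'$ within $O(r_j(x))$ of $x$ to which $j$ is a best response, and $u_1(x',j)\leq v$. Otherwise $r_j$ is bounded away from zero.

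Step 2: an approximate solution. Consider the following linear systems in a profile $(x',y')$, where $J$ ranges over the sets of pure strategies of player 2:
\begin{align*}
\Sigma_*:\quad&u_1(x',j)\geq v\text{ for all }j;\\
\Sigma_J:\quad&y'_j=0\text{ for }j\notin J,\quad u_1(x',j)\geq v\text{ for }j\in J,\\
&u_2(x',j)\geq u_2(x',k)\text{ for }j\in J\text{ and all }k.
\end{align*}
Every solution of any of these systems has $\pi_1(x',y')\geq v$. I claim that $(x,y)$ solves one of them up to an error $O(\theta^3)$.

If $y$ is not a best response and has a multiplier $\lambda\leq\theta^3$, then $u_1(x,j)\geq v-\theta^9-\theta^3$ for all $j$, so $\Sigma_*$ will do.

In the remaining case, the regret $r=\sum_jy_jr_j(x)$ is at most $\theta^6$. This is clear if $y$ is a best response. Otherwise there is a multiplier $\lambda>\theta^3$, and evaluating $D_1$ at a best response gives $v-\theta^9\leq v-\lambda r$. Since $u_1(x,y)\geq v-\theta^9$,
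\[
\sum_jy_j\big(r_j(x)+\sigma_j(x)\big)=(1+\kappa)r+v-u_1(x,y)=O(\theta^6).
\]
All terms are nonnegative by \eqref{eq:slack}. Let $J=\{j\mid y_j>\theta^3\}$. For $j\in J$, both $r_j(x)$ and $\sigma_j(x)$ are $O(\theta^3)$, and $u_1(x,j)\geq v-\sigma_j(x)$. Hence $\Sigma_J$ will do. Call the system obtained $\Sigma$.

Step 3: an exact solution. There are two cases.

Case 1: $x$ is not a best response to $y$, and $\pi_2(x,y)=D_2(x,y,\mu)$ for some $0\leq\mu\leq\theta^{-2}$. For small $\theta$, Hoffman's theorem gives a solution $(x',y')$ of $\Sigma$ within $O(\theta^3)$ of $(x,y)$. The function $D_2(\cdot,\cdot,\mu)$ is Lipschitz with constant $O(1+\mu)$, so
\[
\pi_2(x',y')\geq D_2(x',y',\mu)\geq\pi_2(x,y)-O(\theta).
\]

Case 2: $x$ is a best response to $y$, or it has a multiplier $\mu>\theta^{-2}$. Let $h=\max_iu_1(i,y)-u_1(x,y)$. Either $h=0$, or evaluating $D_2$ at a best response gives $0\leq\pi_2(x,y)\leq1-\mu h$. In both events $h\leq\theta^2$. Thus every strategy in $I=\{i\mid x_i>\theta\}$ is within $\theta$ of being a best response to $y$. Add to $\Sigma$ the linear constraints
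\[
x'_i=0\text{ for }i\notin I,\qquad u_1(i,y')\geq u_1(k,y')\text{ for }i\in I\text{ and all }k.
\]
The profile $(x,y)$ solves the enlarged system up to $O(\theta)$. For small $\theta$, there is therefore an exact solution $(x',y')$ within $O(\theta)$. At this solution $x'$ is a best response, so
\[
\pi_2(x',y')=u_2(x',y')\geq u_2(x,y)-O(\theta)\geq\pi_2(x,y)-O(\theta).
\]

Only finitely many systems occur, so the constants are uniform. In both cases $\pi_1(x',y')\geq v$, and hence $\pi_2(x,y)\leq F(0)+O(\theta)$. This proves the bound.

Finally, the curve in the statement is compact, semialgebraic, and equal to its own Pareto frontier. If it were the set of optimin performances, Theorem~\ref{thm:existence} would give $v=0$ and $F(s)=s^{1/10}$ for $0\leq s\leq1$, contradicting the bound.
\end{proof}

\subsection{Computing an optimin}

Equation~\eqref{eq:stackelberg} suggests looking for an optimin among Stackelberg equilibria. This works unless there are ties, and ties can make the problem intractable.

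\begin{thm}[Computation]\label{thm:compute}
Consider finite two-person games.
\begin{enumerate}
\item[(a)] If the strong Stackelberg equilibrium with leader 1 is unique, then it is an optimin point. When payoffs are rational, it is rational and can be computed in polynomial time. For every payoff matrix of player 2, uniqueness holds for all payoff matrices of player 1 outside a finite union of hyperplanes.
\item[(b)] In symmetric games with rational payoffs in $[-3,1]$, it is NP-hard to find the support of some optimin point. It is also NP-hard to find the performance vector of some optimin point with an error less than $1$ in each coordinate.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $(x^*,j^*)$ be the unique equilibrium. By \eqref{eq:stackelberg}, it is enough to show that any other profile $(x,y)$ with $\pi_1(x,y)=v$ has a lower performance for player 2.

If $y$ were a best response to $x$, every $j$ in its support would satisfy $u_1(x,j)\leq v$, with average $v$. Uniqueness would give $(x,y)=(x^*,j^*)$. So $y$ is not a best response, and every pure best response $j$ to $x$ belongs to $B_2(x,y)$. It follows that $u_1(x,j)=v$ for each such $j$. Hence $x=x^*$, and $j^*$ is the only best response to $x^*$.

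Then $j^*$ remains a best response near $x^*$. By the definition of $v$, the point $x^*$ is a local, and therefore global, maximizer of the linear function $u_1(\cdot,j^*)$ on the simplex. So $(x^*,j^*)$ is a Nash equilibrium, and
\[
\pi_2(x^*,j^*)=u_2(x^*,j^*)>u_2(x^*,y)\geq\pi_2(x,y).
\]

To compute the equilibrium, maximize $u_1(\cdot,j)$ over the polytope $X_j$ of strategies to which $j$ is a best response, and take the best $j$ (Conitzer and Sandholm, 2006). This requires one linear program for each $j$. The polytopes $X_j$ depend only on $u_2$. As $(x,j)$ ranges over the finitely many pairs in which $x$ is a vertex of $X_j$, the numbers $u_1(x,j)$ are distinct linear functions of player 1's payoff matrix. Outside finitely many hyperplanes they take distinct values, and the maximizer is unique.

(b) I reduce from graph 3-colorability, which is NP-complete (Garey, Johnson, and Stockmeyer, 1976). Take a graph with $k\geq1$ vertices. Each player has a \emph{coloring action} $(w,c)$ for every vertex $w$ and color $c\in\{1,2,3\}$, and a \emph{check} $T_w$ for every vertex $w$. Two coloring actions \emph{conflict} if they give one vertex different colors, or adjacent vertices the same color. The payoff of the player who chooses the row is
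\[
\begin{array}{r|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{(w',c')}&\multicolumn{1}{c}{T_{w'}}\\ \cline{2-3}
(w,c)&-\mathbf 1[\text{conflict}]&-3\\ \cline{2-3}
T_w&1/k-\mathbf 1[w=w']&-2\\ \cline{2-3}
\end{array}
\]
Against an opponent who checks with probability $\tau$, a coloring action earns at most $-3\tau$, whereas the $k$ checks earn $-2\tau$ on average. So some check is always a best response, and if $\tau>0$, only checks are. Also, a player whose opponent surely checks earns at most $-2$. Two consequences follow:
\begin{enumerate}
\item[(1)] a player who checks with positive probability has performance at most $-2$;
\item[(2)] a player whose opponent is not playing a best response has performance at most $-2$.
\end{enumerate}
A player who never checks earns at most $0$. Together with (1), this gives $\pi(p)\leq(0,0)$ for every $p$.

Suppose that both performances at $p$ exceed $-2$. By (1) and (2), $p$ is a Nash equilibrium in which nobody checks, so payoffs are at most $0$. Each check therefore earns at most $0$. Since the checks average $0$, each earns exactly $0$. Thus each player selects every vertex with probability $1/k$. Moreover, equilibrium payoffs are $0$, so conflicts have probability zero. It follows that both players use one and the same color at each vertex, and that these colors form a proper coloring.

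Conversely, given a proper coloring, let both players choose uniformly among its $k$ coloring actions. This is a Nash equilibrium with performance $(0,0)$.

Therefore, if the graph is 3-colorable, every optimin has performance $(0,0)$ and its support displays a proper coloring. If it is not, every profile gives some player a performance of at most $-2$. Either of the outputs in (b) distinguishes the two cases.
\end{proof}

\section{Applications: discontinuous games}

In this section, I give two standard families of games that Theorem~\ref{thm:existence} covers and the existence result for continuous payoffs does not.

\subsection{Cournot competition with fixed costs}

Each of $n$ firms chooses $a_i\in[0,\bar a_i]$ and earns
\[
u_i(a)=a_iP\Big(\sum_ja_j\Big)-c_i(a_i)-K_i\mathbf 1[a_i>0],
\]
where $P$ and $c_i$ are continuous and $K_i\geq0$. No concavity is assumed.

\begin{claim}
This game has an optimin in pure strategies, and its mixed extension has an optimin.
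\end{claim}

\begin{proof}
The payoff $u_i$ is upper semi-continuous, and it is continuous in $a_{-i}$. With the weak topology, the sets of mixed strategies are compact, and the expected payoff is a continuous function of $p$ plus $K_ip_i(\{0\})$. The last term is upper semi-continuous and does not depend on $p_{-i}$. Theorem~\ref{thm:existence} applies in both cases.
\end{proof}

\subsection{Threshold public goods}

Each of $n$ players contributes $a_i\in[0,\bar a]$. A good is provided if total contributions reach $T$, where $0<T<\bar a$. Payoffs are $u_i(a)=b_i(a)\mathbf 1[\sum_ja_j\geq T]-c_i(a)$, with $b_i\geq0$ and $c_i$ continuous.

\begin{claim}
This game has an optimin in pure strategies.
\end{claim}

\begin{proof}
Payoffs are upper semi-continuous, and they are continuous wherever the total differs from $T$. If the total equals $T$, then $a_i<\bar a$. By contributing slightly more, player $i$ keeps almost the same payoff against all sufficiently small changes by the others. Hence payoffs are locally secure, and Theorem~\ref{thm:existence} applies.
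\end{proof}

\section{Relevant literature}

The closest work is Ismail (2025). Lemma~\ref{lem:usc} follows his route to upper semi-continuity, which rests on an argument of Berge (1959), under weaker hypotheses. Seven (2026a) proves existence for a correlated version of optimin in finite games. He also obtains domination of a given equilibrium by maximizing over a closed upper set, as in the proof of Theorem~\ref{thm:existence}. Seven (2026b) shows that a pure optimin exists in a particular infinite-horizon game.

Theorem~\ref{thm:char} is the optimin counterpart of the universality results for Nash equilibrium of Datta (2003), Balkenborg and Vermeulen (2014), Levy (2016), and Vigeral and Viossat (2016). Its closest analogue is the characterization of Nash payoff sets with at least three players by Vigeral (2023). For two players, see Lehrer, Solan, and Viossat (2011). Encoding polynomial constraints in the incentives of three players is a known technique; see Datta (2003) and Schaefer and \v Stefankovi\v c (2017). These results do not imply Theorem~\ref{thm:char}, because an optimin must be compared with all profiles, including those in which players are far from best responding. Step 3 of the proof deals with these profiles.

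On commitment in two-person games, see Conitzer and Sandholm (2006) and von Stengel and Zamir (2010). Gan, Han, Wu, and Xu (2023) prove hardness for a related problem in which a leader guards against all approximate best responses. The checks that force uniform marginals in Theorem~\ref{thm:compute}(b) adapt a device from hardness proofs for Nash equilibria with prescribed properties (Gilboa and Zemel, 1989; Conitzer and Sandholm, 2008). Here no property is prescribed: finding any optimin at all is NP-hard. By contrast, finding some Nash equilibrium of a two-person game is PPAD-complete (Chen, Deng, and Teng, 2009).

Two questions remain open. First, I have not characterized the frontiers of two-person games, and I do not claim that the exponent $1/9$ is optimal. Second, the conditions in Theorem~\ref{thm:existence} are sufficient rather than necessary. They exclude games such as auctions with shared ties, where individual payoffs are not upper semi-continuous.

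\section*{Appendix}

\subsection*{Results from the literature}

\noindent\textbf{Tarski--Seidenberg theorem} (Bochnak, Coste, and Roy, 1998, Section 2.2). \textit{A set defined by a first-order formula built from real polynomial equations and inequalities is semialgebraic. In particular, closures and projections of semialgebraic sets are semialgebraic.}

\medskip
\noindent\textbf{Finiteness theorem} (Bochnak, Coste, and Roy, 1998, Theorem 2.7.2). \textit{A closed semialgebraic set is a finite union of sets of the form $\{z\mid f_1(z)\geq0,\dots,f_k(z)\geq0\}$, where the $f_b$ are polynomials.}

\medskip
\noindent\textbf{Hoffman's theorem} (Hoffman, 1952). \textit{Suppose that a finite system of linear inequalities has a solution in a polytope $P$. Then there is $H$ such that every point of $P$ that violates each inequality by at most $\eta$ is within distance $H\eta$ of a solution in $P$.}

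\medskip
If the system has no solution in $P$, then by compactness the largest violation is bounded away from zero on $P$. Thus, for a fixed finite family of systems, a sufficiently small violation implies both that the system is solvable and that the distance bound holds, with a common constant.

\subsection*{Proofs of the lemmas}

\begin{lem}[Upper semi-continuity]\label{lem:usc}
If every payoff function is upper semi-continuous and locally secure, then every $\pi_i$ is upper semi-continuous. The set of players may be infinite.
\end{lem}

\begin{proof}
First, I show that if an open set $U\subseteq S_j$ meets $B_j(p)$, then it meets $B_j(p')$ for all $p'$ near $p$. If $p_j\in U$, this holds because $p'_j\in B_j(p')$. Otherwise there are $q_j\in U$ and $\gamma\in\R$ with $u_j(q_j,p_{-j})>\gamma>u_j(p)$. For $p'$ near $p$, upper semi-continuity gives $u_j(p')<\gamma$, and local security gives $q'_j\in U$ with $u_j(q'_j,p'_{-j})>\gamma$. Thus $q'_j\in B_j(p')$.

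Now suppose that $\pi_i(p)<c$, and choose $q_{-i}\in B_{-i}(p)$ with $u_i(p_i,q_{-i})<c$. Since $u_i$ is upper semi-continuous, $u_i<c$ on an open box $\prod_jU_j$ containing $(p_i,q_{-i})$, where $U_j=S_j$ for all but finitely many $j$. Apply the first paragraph to the finitely many exceptional $j\neq i$. For all $p'$ near $p$, it follows that $p'_i\in U_i$ and that $B_j(p')$ meets $U_j$ for every $j\neq i$. Hence $\pi_i(p')<c$, and the set $\{\pi_i<c\}$ is open.
\end{proof}

\begin{lem}[Bilinear encoding]\label{lem:encode}
Let $C\subseteq\R^D$ be nonempty, compact, and semialgebraic. There are $m$, a set $V\subseteq\Delta_m$, a linear map $\ell:\R^m\to\R^D$ taking $V$ homeomorphically onto $C$, and a finite set $G$ of bilinear forms satisfying \eqref{eq:checks}. If $C$ is defined by weak polynomial inequalities with rational coefficients, then $\ell$ and $G$ can be chosen rational.
\end{lem}

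\begin{proof}
By the finiteness theorem, $C=\{z\mid\max_a\min_bf_{ab}(z)\geq0\}$ for finitely many polynomials $f_{ab}$. Evaluate this expression by a sequence $w_1,\dots,w_r$ that starts with the coordinates of $z$ and ends with the value of the expression. Each term after the first $D$ is a constant, or the sum, product, maximum, or minimum of two earlier terms.

Each step is equivalent to constraints of degree at most two. For example, $w=\max\{w',w''\}$ if and only if
\[
w\geq w',\qquad w\geq w'',\qquad(w-w')(w-w'')=0.
\]
Together with $w_r\geq0$, these constraints define the graph $\widetilde C\subseteq\R^r$ of a continuous map on $C$. So $\widetilde C$ is compact, and its projection to the first $D$ coordinates is a homeomorphism onto $C$.

Choose a positive integer $\rho$ with $\widetilde C\subseteq[-\rho,\rho]^r$, let $m=r+1$, and put
\[
x_k=\frac{w_k+\rho}{2\rho r}\quad(k\leq r),\qquad x_m=1-\sum_{k\leq r}x_k.
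\]
This is an affine bijection from $\R^r$ to the hyperplane $\sum_kx_k=1$. It takes $\widetilde C$ onto a subset $V$ of $\Delta_m$. On this hyperplane, multiplying terms of lower degree by powers of $\sum_kx_k$ makes the map $x\mapsto(w_1,\dots,w_D)$ linear; call it $\ell$. In the same way, each constraint becomes $g(x,x)\leq0$ for a bilinear form $g$, with each equation written as two inequalities.

Let $G$ consist of these forms and the forms
\[
\pm\Big(x_k\sum_lx'_l-x'_k\sum_lx_l\Big),\qquad k=1,\dots,m.
\]
On $\Delta_m\times\Delta_m$, the added forms are all nonpositive exactly when $x=x'$. The original forms are then all nonpositive exactly when $x\in V$. This proves \eqref{eq:checks}. Every step preserves rational coefficients.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Balkenborg, D., and D. Vermeulen (2014). Universality of Nash components. \emph{Games and Economic Behavior} 86.

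Berge, C. (1959). \emph{Espaces topologiques: fonctions multivoques}. Dunod.

Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.

Carmona, G. (2009). An existence result for discontinuous games. \emph{Journal of Economic Theory} 144.

Chen, X., X. Deng, and S.-H. Teng (2009). Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM} 56.

Conitzer, V., and T. Sandholm (2006). Computing the optimal strategy to commit to. \emph{Proceedings of the 7th ACM Conference on Electronic Commerce}.

Conitzer, V., and T. Sandholm (2008). New complexity results about Nash equilibria. \emph{Games and Economic Behavior} 63.

Datta, R. S. (2003). Universality of Nash equilibria. \emph{Mathematics of Operations Research} 28.

Gan, J., M. Han, J. Wu, and H. Xu (2023). Robust Stackelberg equilibria. arXiv:2304.14990.

Garey, M. R., D. S. Johnson, and L. Stockmeyer (1976). Some simplified NP-complete graph problems. \emph{Theoretical Computer Science} 1.

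Gilboa, I., and E. Zemel (1989). Nash and correlated equilibria: Some complexity considerations. \emph{Games and Economic Behavior} 1.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49.

Ismail, M. S. (2025). Super-Nash performance. arXiv:1912.00211, version dated 4 March 2025.

Lehrer, E., E. Solan, and Y. Viossat (2011). Equilibrium payoffs of finite games. \emph{Journal of Mathematical Economics} 47.

Levy, Y. J. (2016). Projections and functions of Nash equilibria. \emph{International Journal of Game Theory} 45.

Reny, P. J. (1995). Local payoff security and the existence of Nash equilibrium in discontinuous games. IFN Working Paper 435.

Reny, P. J. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67.

Schaefer, M., and D. \v Stefankovi\v c (2017). Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems} 60.

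Seven, M. M. (2026a). Correlated optimin. arXiv:2605.19129.

Seven, M. M. (2026b). New approaches to strategic thinking in dynamic games. arXiv:2609.21163.

Vigeral, G. (2023). A characterization of sets of equilibrium payoffs of finite games with at least 3 players. Preprint.

Vigeral, G., and Y. Viossat (2016). Semi-algebraic sets and equilibria of binary games. arXiv:1601.01895.

von Stengel, B., and S. Zamir (2010). Leadership games with convex strategy sets. \emph{Games and Economic Behavior} 69.

\endgroup

\end{document}
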